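\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Identifiability up to the dimension bound]{Identifiability of Homoscedastic Linear Structural Equation Models up to the Dimension Bound}
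\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear Gaussian structural equation models with equal error variances on arbitrary directed graphs, allowing feedback loops of every length, including reciprocal edges. We first show that whenever the parameters of such a model are generically identifiable, so is the graph. No other directed graph defines the same variety, and the edges can be read from the equation of the dual variety. On $p$ nodes, identifiability requires that there be at most $\binom{p+1}{2}-2$ edges. We then prove that this count is almost always the only obstruction: for any edge probability, the chance that a random directed graph satisfies the count without being identifiable tends to zero. In particular, the proportion of all directed graphs on $p$ nodes for which both the graph and the parameters are generically identifiable converges to $\Phi(2)\approx 0.977$, where $\Phi$ is the standard normal distribution function.
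\end{abstract}

\maketitle

\section{Introduction}

A linear structural equation model (SEM) expresses each coordinate of a random vector as a linear function of other coordinates plus noise, and a directed graph records which coordinates enter which equation. Two questions arise before such a model is fitted to observational data. Does the distribution determine the coefficients when the graph is known? Does it determine the graph? For Gaussian errors the answers usually differ. The coefficients on a directed acyclic graph (DAG) are always identifiable, while the DAG is determined only up to Markov equivalence \cite{SGS}. Peters and B\"uhlmann \cite{PB} showed that this ambiguity disappears when the errors are \emph{homoscedastic}, that is, have a common variance. See also \cite{CDW,LB} and the survey \cite{Solus}.

Less is known in the presence of feedback. With unrestricted variances, the graph can be learned only up to equivalence \cite{ADDOW,GYKZ,KNSK}. With equal variances, H\"utter and Rigollet \cite[Appendix A]{HR} observed that dense coefficient matrices are not identifiable, and noted that their argument leaves the sparse case open. The work closest to ours is that of Drton, Hollering and Wu \cite{DHW}. They used algebraic matroids to distinguish \emph{simple} graphs, which have no reciprocal edges. They found several sufficient conditions and conjectured that all non-complete simple graphs can be told apart. Simplicity, however, excludes the most familiar form of feedback, in which two variables act on each other. It holds for only a fraction $(3/4)^{\binom p2}$ of the directed graphs on $p$ nodes.

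Here we consider all directed graphs. We call a graph \emph{identifiable} if a generic distribution in its model determines both the graph and the parameters, among all directed graphs with at most as many edges. Our first main result, Theorem \ref{thm:structure}, says that for homoscedastic models a positive answer to the first question above always gives a positive answer to the second. Our second main result, Theorem \ref{thm:random}, determines how often this happens. An identifiable graph has at most $\binom{p+1}{2}-2$ edges, and we show that for random graphs of any density this condition is asymptotically sufficient. Hence, in the limit, about $97.7\%$ of all directed graphs are identifiable. With unrestricted variances, the limiting proportion is at most one half even for the parameters alone. Along the way we obtain graphical criteria, which cover every graph on at least three nodes in which no reciprocal pair lies in a triangle.

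Our starting point comes from rigidity theory. We use the stress matrices of Connelly \cite{Con} and the degree argument of Gortler, Healy and Thurston \cite{GHT}, and Proposition \ref{prop:stress} is an adaptation of their work. Stresses have been applied to other identifiability problems in \cite{CMNT}, and Theorem \ref{thm:structure} is analogous to the recovery of a globally rigid graph from unlabeled distances \cite{GTT}. What is particular to our setting is that the dual variety of the model is cut out by the least squares score studied for DAGs by Loh and B\"uhlmann \cite{LB}. For random graphs we add nodes inductively, as in the Henneberg constructions of rigidity theory \cite{TW}. To reach the dimension bound we add them in small blocks, inside which a node with too few edges compensates for a node with too many.

Section \ref{sec:pre} introduces the models and their stresses. In Section \ref{sec:dual} we compute the dual variety and recover the graph from it. Section \ref{sec:graphical} contains the graphical criteria and a gluing lemma, which we apply to random graphs in Section \ref{sec:random}. Section \ref{sec:conj} lists what remains open.

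\section{Preliminaries}\label{sec:pre}

This section fixes notation, defines the notions of identifiability that we use, and relates parameter identifiability to the kernel of the transposed Jacobian.

\subsection{Linear structural equation models}
A \emph{graph} is a directed graph $G=(V,D)$ without loops. We take $V=[p]=\{1,\dots,p\}$ and assume $p\geq2$ whenever we speak of identifiability. Throughout,
\[
m=|D|,\qquad N=\binom{p+1}{2}.
\]
We write $\pa(j)$ for the set of parents of $j$, put $\fa(j)=\pa(j)\cup\{j\}$, and denote induced subgraphs by $G[U]$. Two nodes are \emph{adjacent} if some edge joins them. They are \emph{partners} if they form a 2-cycle $i\to j\to i$. The \emph{reciprocal graph} of $G$ is the undirected graph on $V$ that joins partners. For a matrix $S$ and $P\subseteq V$, the principal submatrix is $S_P$, and $\det S_\emptyset=1$.

Let $\RR^D$ be the space of $p\times p$ matrices supported on $D$. A \emph{parameter} of $G$ is a pair $(\Lambda,s)$ with $\Lambda\in\RR^D$, $I-\Lambda$ invertible and $s>0$. If $\varepsilon\sim\mathcal N(0,s^{-1}I)$, the solution of $X=\Lambda^TX+\varepsilon$ has precision matrix
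\[
K=\psi_G(\Lambda,s)=s(I-\Lambda)(I-\Lambda)^T .
\]
The model $M_G$ is the image of $\psi_G$. Its Zariski closure $\cV_G$ in the complex symmetric matrices is irreducible of dimension at most $m+1$. It is convenient to put
\[
L_G=\RR I\oplus\RR^D,\qquad \phi(A)=AA^T .
\]
Parameters correspond to the pairs $\pm\sqrt s\,(I-\Lambda)$ of invertible matrices in $L_G$ with nonzero diagonal, and $\psi_G$ corresponds to $\phi$.

\subsection{Generic identifiability}
A property holds \emph{generically} if it holds outside a proper algebraic subset.

\begin{definition}
The graph $G$ is \emph{parameter identifiable} if, for generic $(\Lambda,s)$, no other parameter of $G$ has the same precision matrix. It is \emph{identifiable} if, for generic $(\Lambda,s)$, the only triple $(H,\Lambda',s')$ such that $H$ has at most $m$ edges and $\psi_H(\Lambda',s')=\psi_G(\Lambda,s)$ is $(G,\Lambda,s)$.
\end{definition}

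Some restriction on $H$ is unavoidable, since adding edges enlarges the model. Following \cite{DHW}, we also call $G$ and $H$ \emph{distinguishable} if
\[
\dim(M_G\cap M_H)<\max(\dim M_G,\dim M_H).
\]
This holds whenever $\cV_G\neq\cV_H$.

\subsection{Proving Identifiability Results with Stresses}
We pair symmetric matrices by $\langle S,K\rangle=\tr(SK)$. The differential of $\phi$ at $A$ is $d\phi_A(Z)=ZA^T+AZ^T$ for $Z\in L_G$. A \emph{stress} of $A\in L_G$ is a symmetric matrix $S$ orthogonal to the image of $d\phi_A$. Equivalently,
\begin{equation}\label{eq:stress}
(SA)_{ij}=0\ \text{ for all } (i,j)\in D,\qquad \tr(SA)=0 .
\end{equation}
A symmetric matrix $S$ is \emph{nondegenerate} if every $S_{\pa(j)}$ is invertible. If $S$ is nondegenerate and $A$ is a nonzero multiple of $I-\Lambda$, then \eqref{eq:stress} becomes
\begin{equation}\label{eq:reg}
\Lambda_{\pa(j),j}=S_{\pa(j)}^{-1}S_{\pa(j),j}\ \text{ for all }j,
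\qquad
F_G(S):=\sum_{j\in V}\frac{\det S_{\fa(j)}}{\det S_{\pa(j)}}=0 .
\end{equation}
Thus, if $S$ is treated as a covariance matrix, $\Lambda$ consists of regression coefficients and $F_G(S)$ is the sum of the residual variances.

Over the set where $d\phi$ has maximal rank, the stresses form an algebraic vector bundle. So if one point of this set has a nondegenerate stress, then a generic point has one. For this condition it does not matter whether we work over $\RR$ or $\CC$.

\begin{proposition}\label{prop:stress}
A graph $G$ is parameter identifiable if and only if a generic $A\in L_G$ has a nondegenerate stress. In that case $(\Lambda,s)$ is a rational function of $K$, $\dim\cV_G=m+1$, and $m\leq N-2$.
\end{proposition}

\begin{proof}
Suppose that a generic $A$ has a nondegenerate stress. If a polynomial $f$ vanishes on $M_G$, then $\nabla f(AA^T)$ is a stress of $A$ for every $A\in L_G$. For generic $A$, the image of $d\phi_A$ is the tangent space at a smooth point of $\cV_G$, so all stresses arise in this way. We may therefore choose $f$ such that $S=\nabla f(K)$ is nondegenerate for generic $K\in M_G$. By \eqref{eq:reg}, this $S$ determines $\Lambda$, and then $s$, for every parameter that maps to $K$. This gives a rational inverse and $\dim\cV_G=m+1$. If $m>0$, a nondegenerate stress is nonzero, so $m+1<N$. This inequality also holds for $m=0$.

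For the converse we follow \cite{GHT}. Suppose that a generic $A$ has no nondegenerate stress. If $d\phi$ is nowhere injective, generic fibers of $\phi$ have positive dimension and we are done. Otherwise, let $\mathcal Z\subset L_G$ be the proper algebraic set on which $d\phi_A$ is not injective, $A$ is singular, or $A$ has zero diagonal. The stress bundle over $L_G\setminus\mathcal Z$ is a manifold of dimension $N$. The projection $\pi(A,S)=S$ has locally constant rank on a dense open semialgebraic subset. A generic $A$ thus has a stress $S$ with $(A,S)$ in this subset. It also satisfies $\phi(A)\notin\phi(\mathcal Z)$, because $\dim\phi(\mathcal Z)\leq m$.

Let $\mathcal K\subseteq L_G$ be the linear space of matrices that have $S$ as a stress, and let $d=\dim\mathcal K$. There are a node $j$ and a vector $v\neq0$ supported on $\pa(j)$ with $(Sv)_{\pa(j)}=0$. Since $v^TSAe_j=0$ and $A_{jj}\neq0$, also $(Sv)_j=0$. Hence $\mathcal K$ contains both $A$ and $ve_j^T$, and $d\geq2$.

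The fiber $\pi^{-1}(S)$ is open in $\mathcal K$, so $\pi$ maps a neighborhood of $(A,S)$ submersively onto a manifold $\mathcal Y$ of dimension $N-d$. The identity $\langle S',\phi(A')\rangle=0$ holds on the stress bundle. Differentiating it, and using that $S'$ is a stress, gives $\langle\dot S',\phi(A')\rangle=0$. Therefore $\phi$ maps a neighborhood of $A$ in $\mathcal K$, and hence all of $\mathcal K$, into the $d$-dimensional space $E=(T_S\mathcal Y)^\perp$.

Normalizing $\phi$ gives a smooth map from the projective space of $\mathcal K$ to the unit sphere of $E$. Both are closed manifolds of dimension $d-1\geq1$, and the sphere is connected. The map misses $-\phi(A)/\|\phi(A)\|$, so its degree modulo $2$ is zero. Since $\phi(A)\notin\phi(\mathcal Z)$, the point $\phi(A)/\|\phi(A)\|$ is a regular value, and so it has a second preimage. This yields $A'\neq\pm A$ with $\phi(A')=\phi(A)$. As $A'\notin\mathcal Z$, it corresponds to a second parameter.
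\end{proof}

\begin{example}\label{ex:triangle}
The bound $m\leq N-2$ is not sufficient. Let $G$ have all six edges among the nodes $1,2,3$, and an isolated node $4$. Then $m=6$ and $N=10$. The model lies in a seven-dimensional space of block diagonal matrices. If $G$ were parameter identifiable, the model would be Zariski dense in this space. Every stress at a generic point would then vanish on the block $\{1,2,3\}$, contradicting Proposition \ref{prop:stress}.
\end{example}

\section{Dual Varieties of Gaussian Structural Equation Models}\label{sec:dual}

In this section we show that the numerator of $F_G$ is irreducible and determines $G$. We then identify its zero set with the dual variety of the model, which gives our first main theorem.

Let $\mathcal P$ be the collection of distinct nonempty parent sets of $G$, and define the polynomial
\[
\Pi_G(S)=F_G(S)\prod_{P\in\mathcal P}\det S_P .
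\]

\begin{lemma}\label{lem:irred}
If $m\leq N-2$, then $\Pi_G$ is irreducible over $\CC$.
\end{lemma}

\begin{proof}
For $p=2$, up to relabeling, $\Pi_G$ is $S_{11}+S_{22}$ or $S_{11}^2+S_{11}S_{22}-S_{12}^2$. Both are irreducible. Let $p\geq3$ and write $\Pi_G=\sum_jg_j$, where
\[
g_j=\det S_{\fa(j)}\prod_{P\in\mathcal P,\ P\neq\pa(j)}\det S_P .
\]
The principal minors of a generic symmetric matrix are irreducible and pairwise non-proportional. So an irreducible common factor of the $g_j$ would be some $\det S_Q$. If $Q=\pa(j)$ for some $j$, it does not divide $g_j$. If $Q\notin\mathcal P$, then $Q=\fa(j)$ for all $j$, so $Q=V$ and $m=p(p-1)>N-2$. Thus the $g_j$ have no common factor.

Let $T=\diag(t_1,\dots,t_p)$ with new variables $t_j$. Then $\Pi_G(TST)$ is a monomial in $t$ times $\sum_jg_j(S)t_j^2$. The latter is a quadratic form of rank $p\geq3$ over the field $\CC(S)$, so it is irreducible in $\CC(S)[t]$. If $\Pi_G=f_1f_2$, it follows that one factor, say $f_1(TST)$, is a monomial in $t$ times an element of $\CC(S)$. Setting $T=I$ shows that this element is $f_1(S)$. Comparing coefficients in $t$, we find that $f_1$ divides every $g_j$. Hence $f_1$ is constant.
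\end{proof}

\begin{lemma}\label{lem:recover}
If $\Pi_G$ and $\Pi_H$ are proportional, then $G=H$.
\end{lemma}

\begin{proof}
Fix $i\neq j$. Let $S(\tau)$ have diagonal $(d_1,\dots,d_p)$, entries $S_{ij}=S_{ji}=\tau$, and zeros elsewhere. Let $n_{ij}$ be the number of sets in $\mathcal P$ that contain both $i$ and $j$. The minor of each such set gains a factor $1-\tau^2/(d_id_j)$ relative to $\tau=0$, and the other minors do not change. Moreover,
\[
F_G(S(\tau))=\sum_ld_l-\tau^2\left(\frac{1_{\{i\to j\}}}{d_i}+\frac{1_{\{j\to i\}}}{d_j}\right).
\]
Therefore
\[
\frac{\Pi_G(S(\tau))}{\Pi_G(S(0))}
=1-\tau^2\,\frac{n_{ij}\sum_ld_l+1_{\{i\to j\}}d_j+1_{\{j\to i\}}d_i}{d_id_j\sum_ld_l}+O(\tau^4).
\]
The left side is the same for $G$ and $H$, and hence so is the linear form in the numerator. If $p\geq3$, the coefficient of any third variable $d_l$ is $n_{ij}$. If $p=2$, then $n_{ij}=0$. The coefficients of $d_i$ and $d_j$ now determine the edges between $i$ and $j$.
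\end{proof}

\begin{theorem}\label{thm:structure}
Let $G$ be a parameter identifiable graph. Then $\cV_H\neq\cV_G$ for every other graph $H$ on $V$. Consequently $G$ is distinguishable from every other graph, and $G$ is identifiable.
\end{theorem}

\begin{proof}
For any graph $H$, let $\cV_H^*$ be the Zariski closure of the set of complex stresses at generic points of $L_H\otimes\CC$. These stresses are the normal vectors of $\cV_H$ at its generic points. So $\cV_H^*$ is the cone over the projective dual variety, and it depends only on $\cV_H$.

The complex stress bundle of $G$ is irreducible of dimension $N$. By Proposition \ref{prop:stress}, its generic element $(A,S)$ has $S$ nondegenerate. By \eqref{eq:reg}, such an $S$ determines $A$ up to a scalar and satisfies $\Pi_G(S)=0$. Thus $\dim\cV_G^*=N-1$, and Lemma \ref{lem:irred} gives
\begin{equation}\label{eq:dual}
\cV_G^*=\{S:\Pi_G(S)=0\}.
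\end{equation}
This hypersurface contains the invertible diagonal matrices of trace zero. Hence all principal minors of its generic point are nonzero.

Suppose that $\cV_H=\cV_G$. Then $\cV_H^*=\cV_G^*$, so a generic stress for $H$ is nondegenerate with respect to $H$. By Proposition \ref{prop:stress}, $H$ is parameter identifiable, and \eqref{eq:dual} holds for $H$ too. The irreducible polynomials $\Pi_G$ and $\Pi_H$ have the same zero set, so they are proportional. Lemma \ref{lem:recover} gives $H=G$.

Finally, let $H\neq G$ have at most $m$ edges. Then $\dim\cV_H\leq m+1=\dim\cV_G$, so $\cV_G\not\subseteq\cV_H$. A generic $K\in M_G$ therefore lies in none of these finitely many varieties $\cV_H$.
\end{proof}

\begin{corollary}
Let $G$ be parameter identifiable, and draw $n$ independent observations at a generic parameter of $G$. Score each graph by its maximal log-likelihood minus $\frac12\log n$ times its number of edges. With probability tending to one, $G$ is the unique graph of highest score.
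\end{corollary}

\begin{proof}
If $H\neq G$ has at most $m$ edges, the true precision matrix lies outside the closed set $\cV_H$. The log-likelihood of $H$ then falls short by an amount of order $n$. If $H$ has more than $m$ edges, its gain over the true distribution is at most that of the saturated Gaussian model. This gain is bounded in probability, while the additional penalty diverges.
\end{proof}

\begin{remark}
Rescaling the variables turns any model with independent errors into a homoscedastic one on the same graph. So a graph whose parameters are generically identifiable for unrestricted variances is parameter identifiable in our sense. By Theorem \ref{thm:structure}, every criterion for that property, such as the half-trek criterion \cite{FDD}, also certifies that the graph itself is identifiable under equal variances.
\end{remark}

\section{Graphical Conditions for Identifiability}\label{sec:graphical}

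In this section we introduce a positivity condition that behaves well under induction. We use it to glue two graphs along a set of edges, and then to give two criteria in terms of the reciprocal graph.

\begin{definition}
A matrix $A\in I+\RR^D$ is \emph{firm} if $Z=0$ is the only $Z\in\RR^D$ for which $ZA^T+AZ^T$ is positive semidefinite. A graph is \emph{firm} if it has a firm matrix.
\end{definition}

By compactness of the unit sphere in $\RR^D$, the firm matrices form an open set. Let $\cS(A)$ be the space of symmetric matrices $S$ with $(SA)_{ij}=0$ for all $(i,j)\in D$. This is the orthogonal complement of $d\phi_A(\RR^D)$. A subspace meets the positive semidefinite cone only in $0$ exactly when its complement contains a positive definite matrix. Hence $A$ is firm if and only if $d\phi_A$ is injective on $\RR^D$ and $\cS(A)$ contains a positive definite matrix. The injectivity is equivalent to surjectivity of $S\mapsto((SA)_{ij})_{(i,j)\in D}$.

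\begin{lemma}\label{lem:firm}
Suppose that $A$ is firm and that the diagonals of the matrices $SA$, for $S\in\cS(A)$, span a space of dimension at least two. Then $G$ is identifiable.
\end{lemma}

\begin{proof}
This space contains a nonzero vector with sum zero. So for some $S\in\cS(A)$ the diagonal of $SA$ has entries of both signs. Since $\cS(A)$ contains a positive definite matrix, we can perturb $S$ to make it nondegenerate. Choose a positive diagonal matrix $T$ with $\sum_jT_{jj}^2(SA)_{jj}=0$, and put $A'=T^{-1}AT$.

For every symmetric $S'$ we have $(TS'T)A'=T(S'A)T$. This shows that $TST$ is a nondegenerate stress of $A'$. By the characterization above, it also shows that $A'$ is firm. If $d\phi_{A'}(cA'+Z)=0$ with $Z\in\RR^D$, then $d\phi_{A'}(Z)=-2cA'A'^T$ is semidefinite, so $Z=0$ and $c=0$. Thus $d\phi_{A'}$ is injective on $L_G$, and a generic point has a nondegenerate stress. Proposition \ref{prop:stress} and Theorem \ref{thm:structure} complete the proof.
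\end{proof}

Let $V=U\cup B$ be a partition into nonempty sets. For $v\in B$ put
\[
R_v=\{u\in U:u\not\to v\},\qquad C_v=\{u\in U:v\to u\}.
\]
Let $A_U$ and $A_B$ be matrices supported on the diagonal and the edges of $G[U]$ and $G[B]$, respectively. We require $A_B$ to be invertible with unit diagonal, while the diagonal of $A_U$ is arbitrary. The \emph{gluing matrix} has a row $(u,v)$ for each $v\in B$ and $u\in R_v$, a column $(u',v')$ for each $v'\in B$ and $u'\in C_{v'}$, and entries
\[
(A_U)_{uu'}\,(A_B^{-1})_{vv'} .
\]

\begin{lemma}\label{lem:glue}
Suppose that $G[U]$ and $G[B]$ are firm and that the gluing matrix has full column rank for some $A_U$ and $A_B$. Then $G$ is firm and identifiable.
\end{lemma}

\begin{proof}
The rank condition holds generically and is unaffected by rescaling the rows of $A_U$. We may therefore take $A_U$ and $A_B$ to be firm. Put $A=A_U\oplus A_B$, and suppose that $ZA^T+AZ^T$ is positive semidefinite with $Z\in\RR^D$. Its diagonal blocks show that $Z_{UU}=0$ and $Z_{BB}=0$. It then has zero diagonal, so it vanishes. Its off-diagonal block gives
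\[
Z_{UB}=-A_UZ_{BU}^TA_B^{-T}.
\]
The left side is zero in the positions $(u,v)$ with $u\in R_v$. This says that the gluing matrix annihilates the vector of free entries of $Z_{BU}$. Hence $Z=0$, and $A$ is firm.

Choose positive definite $S_1\in\cS(A_U)$ and $S_2\in\cS(A_B)$. Both $S_1\oplus0$ and $0\oplus S_2$ lie in $\cS(A)$. For $S\in\cS(A)$ we have $(SA)_{jj}=(A^TSA)_{jj}$, so the two resulting diagonals have supports $U$ and $B$. Lemma \ref{lem:firm} applies.
\end{proof}

\begin{remark}\label{rem:matching}
For $A_B=I$, the gluing matrix is the direct sum of the matrices $(A_U)_{R_v,C_v}$. Such a matrix generically has full column rank if $C_v$ can be mapped injectively into $R_v$, with each node going to itself or to one of its parents. Children of $v$ that are not partners of $v$ can go to themselves. So it suffices that the partners of $v$ in $U$ have distinct parents in $U$ that are not adjacent to $v$. These parents play the role of instrumental variables.
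\end{remark}

\begin{lemma}\label{lem:forest}
If the reciprocal graph of $G$ is a forest, then $G$ is firm.
\end{lemma}

\begin{proof}
Let $W$ be the adjacency matrix of the forest. For small $\eta>0$, put $S=I+\eta W$ and define $\Lambda$ by the regression equations in \eqref{eq:reg}. Then $\Lambda=\eta W+O(\eta^2)$, and $S$ is a positive definite element of $\cS(A)$ for $A=I-\Lambda$.

Suppose that along a sequence $\eta\to0$ there are matrices $Z\in\RR^D$ of norm one with $ZA^T+AZ^T=0$. A limit point $Z_0$ is skew-symmetric, and hence supported on the forest. The diagonal equations read $\sum_jZ_{ij}\Lambda_{ij}=0$. After division by $\eta$ they converge to $\sum_j(Z_0)_{ij}=0$. Thus $Z_0$ is a nonzero circulation on a forest, which is impossible.
\end{proof}

\begin{theorem}\label{thm:graphical}
A graph $G$ is identifiable if one of the following holds:
\begin{enumerate}[(i)]
\item its reciprocal graph is a forest but not a spanning tree;
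\item $p\geq3$, and no node is adjacent to both nodes of a 2-cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), let $B$ be a component of the forest and $U$ its complement. No 2-cycle joins $U$ and $B$, so Lemmas \ref{lem:glue} and \ref{lem:forest} and Remark \ref{rem:matching} apply.

In case (ii) we may assume that there is a 2-cycle. Let $W$ be a small generic symmetric matrix supported on the edges of the reciprocal graph, and put $A=I-W$. By hypothesis, $W^2$ vanishes on adjacent pairs. Hence the positive definite matrix $I+W$ lies in $\cS(A)$.

Suppose that $Z\in\RR^D$ and $d\phi_A(Z)=0$, that is, $Z+Z^T=ZW+WZ^T$. The left side is supported on adjacent pairs, and by hypothesis the right side vanishes on them. So both sides are zero. It follows that $Z$ is skew-symmetric, is supported on the reciprocal graph, and commutes with $W$. Thus $Z=\sum_EP_EZP_E$, where $P_E$ is the orthogonal projection onto an eigenspace $E$ of $W$. The terms with $\dim E=1$ vanish by skew-symmetry.

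Let $\dim E\geq2$, and let $i,j$ be partners. As $W$ is generic, perturbing $W_{ij}=W_{ji}$ does not split the eigenvalue. By first-order perturbation theory, the quadratic form $u_iu_j$ is then a multiple of $\|u\|^2$ on $E$. Some nonzero $u\in E$ has $u_i=0$, so the multiple is zero. Hence one of the coordinates $u_i,u_j$ vanishes on all of $E$, and $(P_EZP_E)_{ij}=0$. We conclude that $Z=0$, so $A$ is firm.

The elements $A^{-1}$ and $I+W$ of $\cS(A)$ give the diagonals of $I$ and $I-W^2$. The second is not constant for generic $W$, because a third node's entry does not involve $W_{ij}$. Lemma \ref{lem:firm} applies.
\end{proof}

Simple graphs, the subject of the conjecture in \cite{DHW}, are the case of (i) in which the forest has no edges. Condition (ii) extends the theorem of \cite{DHW} on transitive triangle-free graphs to graphs with 2-cycles, since a triangle containing a 2-cycle always contains a transitive triangle.

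\begin{example}
Replace each edge of a triangle-free undirected graph on at least three nodes by a 2-cycle. The result is identifiable. This covers simultaneous autoregressions on a square lattice, with a separate coefficient for every ordered pair of neighbors. It also covers the path $1\rightleftarrows2\rightleftarrows3$, which with unrestricted variances would have seven parameters for six covariances.
\end{example}

\section{Identifiability of Random Graphs}\label{sec:random}

In this section $G$ contains each of the $p(p-1)$ possible edges independently with probability $q=q(p)$. We show that the bound $m\leq N-2$ is asymptotically sufficient for identifiability.

Write $e(U,B)$ for the number of edges, in either direction, between disjoint sets $U$ and $B$. The number of rows of the gluing matrix minus its number of columns is $|U||B|-e(U,B)$. We first show that for suitable small blocks $B$, Lemma \ref{lem:glue} applies as soon as this difference is nonnegative. We then divide $V$ into such blocks. The delicate case is $q$ close to $1/2$, where almost no rows may be wasted.

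The two lemmas share the following setting. Fix constants $q_0,\kappa,\delta>0$. Assume that
\begin{equation}\label{eq:setting}
q_0\leq q\leq\tfrac12+\kappa/p,\qquad \nu\leq0,\qquad |2q-1-\nu|\leq2\kappa/p ,
\end{equation}
where $\nu=\nu(p)$ is deterministic. The reader may keep in mind $q=1/2$ and $\nu=0$. Fix a large integer $k_0$, and condition on the event that the \emph{core} $[k_0]$ induces a tournament. Each pair of nodes has one of four \emph{states}, according to which of its two edges are present, and these states remain independent.

We call an event \emph{likely} if the upper limit of its failure probability as $p\to\infty$ tends to zero as $k_0\to\infty$. Asymptotic estimates in a variable $k$ are used only for $k\geq k_0$. Their constants may depend on $q_0,\kappa,\delta$, but not on $k_0$. Put $g(k)=(\log k)^{0.9}$.

\begin{definition}
A pair $(U,B)$ of disjoint sets is \emph{admissible} if
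\begin{enumerate}[(1)]
\item for some $k\leq p$ we have $[k_0]\subseteq U$, $U\cup B\subseteq[k]$, $|U|\geq k-k^{0.6}$ and $1\leq|B|\leq g(k)$;
\item $G[B]$ is strongly connected and its reciprocal graph is a forest;
\item $e(U,B)\leq|U||B|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:extend}
It is likely that, for every admissible pair $(U,B)$ with $G[U]$ firm, the graph $G[U\cup B]$ is firm and identifiable.
\end{lemma}

\begin{proof}
It is likely that for all $k_0\leq k\leq p$ the graph induced on $[k]$ has the following properties.
\begin{enumerate}[(Q1)]
\item Every node lies on at most $k+k^{0.6}$ edges.
\item Choose at most $g(k)$ nodes $i$, and for each of them one of the conditions $u\to i$, $u\not\to i$, $i\to u$, $i\not\to u$. Then at least $k^{0.95}$ other nodes $u$ satisfy all the chosen conditions.
\item For any two sets of at least $k^{0.9}$ nodes, there is an edge from the first to the second.
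\end{enumerate}
Indeed, (Q1) follows from Hoeffding's inequality. In (Q2), the nodes $u$ satisfy the conditions independently, each with probability $k^{-o(1)}$, and there are at most $(5k)^{g(k)}$ choices. In (Q3), each of at most $4^k$ choices fails with probability $\exp(-\Omega(k^{1.8}))$. The resulting failure probabilities are summable in $k$.

Let $(U,B)$ be admissible. By Lemmas \ref{lem:glue} and \ref{lem:forest}, it suffices to find a gluing matrix of full column rank. For $v\in B$, the difference $|C_v|-|R_v|=e(U,\{v\})-|U|$ is at most $2k^{0.6}$ by (Q1). By condition (3), these differences have nonpositive sum. So there is a list of at most $k^{0.7}$ pairs $(v_l,v_l')$ in $B$ with the following property: after deleting one element of $R_{v_l}$ and one of $C_{v_l'}$ for each $l$, we have $|C_v|\leq|R_v|$ for all $v$.

For each $l$, choose an edge $u_l\to u_l'$ inside $U$ such that
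\begin{itemize}
\item $u_l$ is a parent of every node of $B$ except $v_l$;
\item $v_l'$ is the only parent of $u_l'$ in $B$.
\end{itemize}
By (Q2) and (Q3), these edges can be chosen greedily with distinct endpoints. The only row of the gluing matrix with first index $u_l$ is $(u_l,v_l)$, and the only column with first index $u_l'$ is $(u_l',v_l')$.

Restrict $A_U$ so that, for each $l$, its row $u_l$ and its column $u_l'$ vanish except for an entry $1$ where they meet. The gluing matrix then splits into the $1\times1$ blocks $(A_B^{-1})_{v_lv_l'}$ and one remaining block. The small blocks are nonzero for generic $A_B$, since $G[B]$ is strongly connected. It remains to show that the last block generically has full column rank, and for this we may set $A_B=I$. It then becomes the direct sum of the matrices $(A_U)_{R_v',C_v'}$, where $R_v'$ is $R_v$ without the nodes $u_l$, and $C_v'$ is $C_v$ without the nodes $u_l'$. By construction, $|C_v'|\leq|R_v'|$.

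Consider the bipartite graph that joins $u\in R_v'$ to $u'\in C_v'$ when $u\to u'$. By (Q2), its minimum degree is at least $k^{0.9}$. Suppose that some $J\subseteq C_v'$ has fewer than $|J|$ neighbors, and let $J'\subseteq R_v'$ consist of the nodes with no neighbor in $J$. Then $|J|\geq k^{0.9}$ and $|J'|>|C_v'\setminus J|$. A node of $J'$ has all its neighbors in $C_v'\setminus J$, so $|J'|\geq k^{0.9}$ as well. This contradicts (Q3). By Hall's theorem, some matching covers $C_v'$, and so $(A_U)_{R_v',C_v'}$ generically has full column rank.
\end{proof}

\begin{lemma}\label{lem:order}
It is likely that the following implication holds. If
\begin{equation}\label{eq:count}
m\leq(1+\nu)\binom p2+(1-\delta)p,
\end{equation}
then there is a chain $[k_0]=U_0\subset U_1\subset\dots\subset U_\ell=V$ such that every pair $(U_{i-1},U_i\setminus U_{i-1})$ is admissible.
\end{lemma}

\begin{proof}
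Give each pair inside the core the weight $0$. Give every other pair the weight $e-1-\nu$, where $e\in\{0,1,2\}$ is its number of edges. The weights are bounded and have mean $O(1/p)$. Write $x(Y)$ for the total weight inside $Y$, and $x(Y,U)$ for the total weight between $Y$ and $U$. If $B$ avoids the core, then $x(B,U)\leq0$ implies $e(U,B)\leq|U||B|$. Also, \eqref{eq:count} implies $x(V)\leq(1-\delta)p$.

We will choose almost all blocks so that the total weight of the chosen nodes grows by nearly one per node. The last few nodes are then forced to carry negative weight, which lets us finish.

\smallskip
\emph{Step 1: Exposing the graph.}
We place the nodes one at a time, beginning with the core. Let $\xi_{v,n}$, for $k_0<v\leq p$ and $n\leq p$, be independent states with the unconditioned law. When $u$ is the $n$th node placed, we give the pair $(u,v)$ the state $\xi_{v,n}$ for every unplaced $v$ outside the core. The choice of the $n$th node will depend only on the variables $\xi_{v,i}$ with $i<n$, so this generates $G$ with the correct law. If our procedure gets stuck, the remaining nodes are placed in increasing order.

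The \emph{value} $y_v(n)$ of $v$ at time $n$ is the total weight of $\xi_{v,1},\dots,\xi_{v,n}$. These are independent random walks. If $v$ is unplaced, its value is its total weight to the placed nodes. As functions of $k$, put
\[
t=\lceil\sqrt k\,(\log k)^{0.2}\rceil,\qquad h=10\sqrt{k\log k},\qquad b=\lceil(\log k)^{0.6}\rceil .
\]
For a constant $c>0$, it is likely that the following hold for all $k_0\leq k\leq p$.
\begin{enumerate}[(E1)]
\item For $v,n,n'\leq2k$ we have $|y_v(n)|\leq h$, and $|y_v(n)-y_v(n')|\leq k^{0.3}$ if $|n-n'|\leq k^{0.55}$.
\item We have $|x([k])|\leq k(\log k)^{0.1}$, and $|x(Y)|\leq k^{0.9}$ for all $Y\subseteq[k]$ with $|Y|\leq k^{0.55}$.
\item Let $k/2\leq n\leq k+t\leq p$, and let $\theta\in\ZZ-2\nu n$ with $|\theta|\leq\sqrt k$. Then $\{k+1,\dots,k+t\}$ contains at least $ct$ disjoint pairs $\{v,w\}$ with $y_v(n)+y_w(n)=\theta$.
\end{enumerate}
Hoeffding's inequality and a union bound give (E1) and the second part of (E2). For the first part of (E2), the maximal form of that inequality bounds the failure probability on $2^j\leq k<2^{j+1}$ by $\exp(-\Omega(j^{0.2}))$, which is summable.

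For (E3), note that $y_v(n)+(1+\nu)n$ is binomial with parameters $2n$ and $q$. So $y_v(n)$ takes each value in $\ZZ-\nu n$ of modulus at most $2\sqrt k$ with probability $\Omega(1/\sqrt k)$. Split the $t$ nodes into halves. For each $a\in\ZZ-\nu n$ with $|a|\leq\sqrt k$, count the nodes of value $a$ in the first half and those of value $\theta-a$ in the second. Both counts are binomial with mean $\Omega(t/\sqrt k)$, and $t/\sqrt k\to\infty$. Summing over $a$, the largest number of disjoint pairs has expectation $\Omega(t)$. It changes by at most one when one value changes. The bounded differences inequality gives a failure probability $\exp(-\Omega(t))$, which we can sum over $\theta$, $n$ and $k$.

\smallskip
\emph{Step 2: Building a block.}
A block starts with a node $z$, its first \emph{main node}. Each further main node must be a partner of $z$, and must send an edge to every other earlier node of the block, with no reverse edge. After two or more main nodes we may append \emph{tuning pairs}. Each member of such a pair must receive an edge from $z$ and send an edge to every other node of the block that precedes the pair, again with no reverse edges. The state within the pair is arbitrary. Such a block is strongly connected, and its reciprocal graph is the disjoint union of a star and a matching.

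When a block starts, we will have at most $k$ specified families of candidates. Each family will consist of at least $k^{0.1}$ unplaced nodes, or of at least $k^{0.1}$ disjoint unplaced pairs. The block will have at most $g(k)$ nodes. For any given position in the block, the required states prescribe at most $2g(k)$ future variables $\xi_{v,n}$ of a candidate. Conditionally on the past, the candidates in a family meet this prescription independently, each with probability $k^{-o(1)}$. Except with probability $\exp(-k^{0.05})$, more than $g(k)$ of them do so, for every family and every position. At least one of these is still unplaced when it is needed.

We will build at most $k$ blocks for each value of $k$. It is therefore likely that we can always take the next main node or tuning pair from whichever specified family we wish. From now on we assume this, together with (E1)--(E3).

\smallskip
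\emph{Step 3: The main rounds.}
Put $k_{i+1}=k_i+t(k_i)$. At the start of the round with $k=k_i$, where $i\geq1$, the placed set $U$ will satisfy
\begin{equation}\label{eq:invariant}
U\subseteq[k],\qquad t/2\leq|Y|\leq2t\ \text{ for }Y=[k]\setminus U,\qquad 0\leq x(U)\leq|U| .
\end{equation}
This holds for $i=1$, when $U$ is the core. We carry out a round as long as $k+t\leq p$. By (E2), the total value of $Y$ is
\[
x(Y,U)=x([k])-x(U)-x(Y)=O\big(k(\log k)^{0.1}\big).
\]

Sort $Y$ by current value into bins of width $\sqrt k/b$. By (E1), there are $O(b\sqrt{\log k})$ bins. Disregard $\lceil k^{0.1}\rceil$ nodes of each bin, or the whole bin if it is smaller. The other nodes have mean value $O(\sqrt k\,(\log k)^{-0.1})=O(h/b)$. List them so that the partial sums of their deviations from this mean stay in $[-2h,2h]$. This is achieved by always choosing a deviation whose sign is opposite to that of the current sum. Cut the list into groups of $b$, dropping a final incomplete group. Each group has total value $O(h)$.

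For each group we build a block $B$ with $b$ main nodes, one from the bin of each member of the group. The disregarded nodes remain candidates, so every bin that we use retains at least $k^{0.1}$ unplaced nodes. Let $U'$ be the placed set when $B$ starts. The round has at most $3t$ steps, so by (E1) the main nodes have total weight
\[
O(h)+O(\sqrt k)+O(bk^{0.3})=O(h)
\]
to $U'$. Let $r$ be a sufficiently large constant multiple of $\sqrt{\log k}$, rounded up. Using (E3) at time $|U'|$, we append $r$ tuning pairs from $\{k+1,\dots,k+t\}$, with their sums $\theta$ chosen so that
\begin{equation}\label{eq:tune}
\nu\binom{|B|}{2}-1<x(B,U')\leq\nu\binom{|B|}{2},\qquad |B|=b+2r .
\end{equation}
The whole round uses $O(rt/b)=o(t)$ nodes for tuning. Hence at least $ct/2$ disjoint unplaced pairs remain available for each $\theta$, as Step 2 requires.

Since $\nu\leq0$, the pair $(U',B)$ is admissible, with $k+t$ in place of $k$. The number of edges inside $B$ differs from $\binom{|B|}{2}+b-1$ by at most $r$. With \eqref{eq:tune}, this shows that $x(U'\cup B)-x(U')$ lies between $b-2-r$ and $b-1+r$. As $r=o(b)$,
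\begin{equation}\label{eq:gain}
(1-o(1))|B|\leq x(U'\cup B)-x(U')\leq|B| .
\end{equation}
The round places all but $o(t)$ nodes of $Y$, and only $o(t)$ of the $t$ new nodes. So \eqref{eq:invariant} holds at the start of the next round.

\smallskip
\emph{Step 4: The last round.}
Once $k+t>p$, we evaluate $t$ and $h$ at $p$, and let $Y=V\setminus U$ be the set of all unplaced nodes. Then $|Y|\leq3t$. Summing \eqref{eq:gain} gives $x(U)=(1-o(1))p$ as $p\to\infty$. By \eqref{eq:count} and (E2),
\[
x(Y,U)=x(V)-x(U)-x(Y)\leq-\delta p+o(p).
\]
Define the \emph{cost} of $v\in Y$ as its current value plus $p^{0.3}$. By (E1), the cost bounds all later values of $v$ from above. The costs have modulus at most $2h$, and their sum is at most $-\delta p+o(p)$. Call a node \emph{cheap} if its cost is at most $-\gamma$, where $\gamma=\sqrt p\,(\log p)^{-0.3}$. Since $|Y|\gamma=o(p)$, there are $\Omega(p/h)\geq p^{0.1}$ unplaced cheap nodes as long as the unplaced costs sum to at most $-\delta p/2$.

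While some unplaced node has positive cost, start a block with it and append main nodes by the following rule.
\begin{itemize}
\item If the block has positive total cost, append a cheap node.
\item Otherwise, append a node of positive cost, provided that the block has fewer than $(\log p)^{0.8}$ nodes and that at least $p^{0.1}$ nodes of positive cost were unplaced when it started.
\item If neither case applies, close the block.
\end{itemize}
The total cost of a block stays in $[-2h,2h]$ and ends in $[-2h,0]$. The block has at most $(\log p)^{0.8}+2h/\gamma+2\leq g(p)$ nodes, so it forms an admissible pair with the nodes placed before it. There are at most $3t(\log p)^{-0.8}+p^{0.1}$ such blocks, and their costs together have modulus $O(p(\log p)^{-0.1})$. The unplaced costs therefore continue to sum to at most $-\delta p/2$, and the cheap nodes never run out.

When no node of positive cost is left, we place the remaining nodes as blocks of size one. These too give admissible pairs, and the chain is complete.
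\end{proof}

We can now prove our second main theorem.

\begin{theorem}\label{thm:random}
Let $q=q(p)\in[0,1]$ be any sequence, and let $G$ contain each possible edge on $p$ nodes independently with probability $q$. With probability tending to one as $p\to\infty$,
\[
G\text{ is identifiable}\quad\Longleftrightarrow\quad m\leq\binom{p+1}{2}-2 .
\]
\end{theorem}

\begin{proof}
The forward implication always holds, by Proposition \ref{prop:stress}. For the converse we may pass to a subsequence, and so assume that we are in one of three cases. Note that $m$ has mean $2q\binom p2$ and standard deviation at most $p/2$, and that $N=\binom p2+p$.

Suppose first that $p(q-\frac12)\to\infty$. Then $m>N$ with probability tending to one, and there is nothing to prove.

Suppose next that $q\to0$. We may assume $q>0$. On the first $\min(p,\lceil q^{-3/2}\rceil)$ nodes, the reciprocal graph is an Erd\H os--R\'enyi graph whose mean degree tends to zero. With probability tending to one, it is a forest in which node $1$ is isolated. The induced subgraph is then firm and identifiable, by Lemma \ref{lem:forest} and Theorem \ref{thm:graphical}.

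We add the other nodes one at a time. Let $k\geq q^{-3/2}$ and $v=k+1$. By Chernoff's inequality, except with probability $(k+1)\exp(-\Omega(kq))$, the node $v$ has at most $kq/2$ partners in $[k]$, and every node of $[k]$ has at least $kq/2$ parents in $[k]$ that are not adjacent to $v$. Distinct parents as in Remark \ref{rem:matching} can then be chosen greedily, and Lemma \ref{lem:glue} applies. Since $kq\geq k^{1/3}$, the sum of the failure probabilities tends to zero.

In the remaining case, $q_0\leq q\leq\frac12+\kappa/p$ for some constants $q_0,\kappa>0$. Fix a small $\delta>0$, enlarge $\kappa$ so that $\kappa\geq1/\delta$, and put $\nu=\min(0,2q-1+2\kappa/p)$. Then \eqref{eq:setting} holds. Let $\mathcal E$ be the event that \eqref{eq:count} holds and $G$ is not identifiable. A tournament is firm by Lemma \ref{lem:forest}. So, by Lemmas \ref{lem:extend} and \ref{lem:order}, the upper limit of
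\[
\Pr(\mathcal E\mid[k_0]\text{ induces a tournament})
\]
as $p\to\infty$ tends to zero as $k_0\to\infty$.

To remove the conditioning, let $T$ be the number of $k_0$-subsets of $V$ that induce a tournament. Since $\mathcal E$ is invariant under relabeling, the conditional probability equals $\mathbb E[1_{\mathcal E}T]/\mathbb E[T]$. For fixed $k_0$, disjoint subsets contribute independently to $T$, so $T/\mathbb E[T]\to1$ in mean square. The conditional and unconditional probabilities thus differ by $o(1)$. Letting $k_0\to\infty$ gives $\Pr(\mathcal E)\to0$.

It remains to bound the probability that $m\leq N-2$ while \eqref{eq:count} fails. If $\nu=0$, this confines $m$ to an interval of length at most $\delta p$, which has probability $O(\delta)$ because $q=\frac12+O(1/p)$. If $\nu<0$, it forces $m$ to exceed its mean by $\kappa(p-1)$, which has probability $O(\delta^2)$ by Chebyshev's inequality. For large $p$ these bounds hold with absolute constants. Letting $\delta\to0$ completes the proof.
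\end{proof}

\begin{corollary}\label{cor:phi}
For fixed $q$, the probability that $G$ is identifiable tends to $1$ if $q<1/2$ and to $0$ if $q>1/2$. For $q=1/2+a/p$ it tends to $\Phi(2-2a)$. In particular, the proportion of identifiable graphs among all $2^{p(p-1)}$ directed graphs on $p$ nodes converges to $\Phi(2)=0.9772\ldots$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:random}, it suffices to find the limit of $\Pr(m\leq\binom p2+p-2)$. The first statement follows from the law of large numbers. For $q=1/2+a/p$, the variable $(m-\binom p2)/p$ converges in law to a normal variable with mean $a$ and variance $1/4$. The uniform distribution on graphs is the case $a=0$.
\end{proof}

\section{Conjectures and Open Problems}\label{sec:conj}

We close with three questions that our results do not settle. The proof of Theorem \ref{thm:random} uses the fact that a random number of edges rarely lands within $o(p)$ of the bound. It therefore does not cover graphs with a prescribed number of edges in that range. We expect the same conclusion for every prescribed number.

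\begin{conjecture}
For every sequence $m=m(p)\leq\binom{p+1}{2}-2$, the proportion of identifiable graphs among the directed graphs with $p$ nodes and $m$ edges tends to one.
\end{conjecture}

Second, Theorem \ref{thm:structure} shows that two different graphs can share a variety only if neither is parameter identifiable. It does not describe the equivalence classes among those remaining graphs.

Third, our results concern what the distribution determines. For DAGs, equal variances also lead to polynomial-time learning algorithms \cite{CDW}. We do not know whether such an algorithm exists for all identifiable cyclic graphs.

\end{document}
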